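\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
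\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Presentations of unit groups]{Presentations of unit groups of integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and defining relations for the unit group of $\Z G$, for every finite group $G$ and with no condition on the simple components of $\Q G$. There are absolute constants $a$ and $b$ such that, if $G$ has order $n$, one can take as generators the units whose condition number in each irreducible representation is at most $n^a$, and as relations the identities of length at most $n^b$ among them. Modulo central units these are finite in number. For the units of reduced norm one the presentation is finite, and all units occurring in it have coefficients bounded by a fixed power of $n$. We also show that every finite group of units is conjugate in $\U(\Z G)$ to one with coefficients at most $n^a$ in absolute value. This bound is optimal up to the value of $a$.
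\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of order $n$, let $\U(\Z G)$ be the unit group of its integral group ring, and let $\SL_1(\Z G)$ be the subgroup of units with reduced norm one in every simple component of $\Q G$. The product of $\SL_1(\Z G)$ and the center $\ZZ(\U(\Z G))$ has finite index in $\U(\Z G)$.

The center is governed by Dirichlet's Unit Theorem. For a large class of groups, Jespers, Olteanu, del R\'io and Van Gelder \cite{JORV} built from Bass units a basis of a subgroup of finite index in it. The other factor is much less understood. It is finitely presented by Siegel \cite{Sie} and Borel and Harish-Chandra \cite{BHC}, and finding presentations is one of the research problems in Sehgal's book \cite{Seh}. Bass units and bicyclic units generate a subgroup of finite index when $\Q G$ has no exceptional components and $G$ has no non-abelian fixed point free image \cite{JL}, but the proof gives no defining relations. Presentations have been obtained from fundamental domains for components of small degree \cite{CJLR,JKR}. There are also general algorithms \cite{GS,BCNS}, which do not tell in advance which generators and relations will be needed. Height bounds for generators are known for orders in division algebras \cite{CS,CL} and for orthogonal groups \cite{LM}. They involve powers of the discriminant, which for a component of $\Q G$ can be exponential in $n$.

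In this paper we give a presentation that has the same description for all finite groups. For a unit $u$ put
$$\kappa(u)=\max_\rho\ \|\rho(u)\|\,\|\rho(u)^{-1}\|,$$
where $\rho$ runs through the irreducible unitary representations of $G$. We prove that there are absolute constants $a$ and $b$ such that $\U(\Z G)$ is generated by the units with $\kappa(u)\le n^a$ and is defined by the relations of length at most $n^b$ among them (Theorem \ref{presentation}). Since $\kappa$ equals $1$ on central units, this describes the whole unit group in terms of its center and finitely many further units. The same theorem gives a finite presentation of $\SL_1(\Z G)$, whose generators have coefficients at most $n^a$ in absolute value. Exceptional components, including division algebras, are allowed, and one does not pass to a subgroup of finite index. The constants $a$ and $b$ are effective, but we have not computed them. The generators are specified by an inequality, not by a closed formula.

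Next we show that the same units carry the homology of the unit group in all degrees (Corollary \ref{homology}). Finally, every finite subgroup of $\U(\Z G)$ is conjugate to one with coefficients at most $n^a$ in absolute value (Theorem \ref{finite}). Dihedral groups show that no exponent smaller than $1/8$ works there.

All this rests on a reduction theorem for Hermitian lattices with bounds polynomial in $n$, although the matrix size, the Schur index and the degree of the center all vary (Theorem \ref{reduction}). For comparison, Seysen's reduction of Euclidean lattices of rank $m$ loses a factor $m^{O(\log m)}$ \cite{Sey}. We reduce to rank four, using a finite form of the Eilenberg swindle to keep the losses from accumulating. In rank at most four we deduce a diameter bound from a spectral gap, a method used in \cite{BS,CL,LM}. The relations come from the canonical filtration of Stuhler and Grayson \cite{Stu,Gra} and a classical argument on groups acting on simply connected spaces, for which see \cite{Mac}.

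\section{Preliminaries}

Throughout, $G$ has order $n\ge2$. A quantity is called \emph{bounded} if it is at most $n^c$ for a constant $c$. In a statement using this word, the exponent in the conclusion depends only on the exponents in the hypotheses, and not on $G$. We may therefore apply such statements a fixed number of times in succession. The letter $C$ denotes absolute constants.

If $x=\sum x_gg\in\R G$, then $\sum x_g^2\le\max_\rho\|\rho(x)\|^2$. Hence a unit $u$ with $|\det\rho(u)|=1$ for all $\rho$ has coefficients at most $\kappa(u)$ in absolute value. This applies to torsion units and to elements of $\SL_1(\Z G)$.

Let $\Lambda$ be a Euclidean lattice of dimension $j$. We write $\Lambda^\dagger$ for its dual, $\lambda(\Lambda)$ for the length of a shortest non-zero vector, and $\mu(\Lambda)=\covol(\Lambda)^{1/j}$. Minkowski's Theorem gives $\lambda(\Lambda)\le\sqrt j\,\mu(\Lambda)$. By the transference theorem \cite{Ban}, $\Lambda$ contains $j$ independent vectors of length at most $j/\lambda(\Lambda^\dagger)$, and its covering radius is at most $j/\lambda(\Lambda^\dagger)$.

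Until Section \ref{sec:pres} we fix a simple component $A$ of $\Q G$ and a maximal order $\M$ of $A$ containing the image of $\Z G$. We use \cite{Rei} for maximal orders. Let $\Tr$ be the reduced trace down to $\Q$, and let $\#$ denote the dual with respect to $\Tr(xy)$. The coefficient of $g$ in $x\in A$ is $\chi(1)\Tr(xg^{-1})/n$, where $\chi$ is an irreducible character belonging to $A$. Therefore
\begin{equation}\label{conductor}
n\M\subseteq n\M^\#\subseteq\Z G\cap A\subseteq\M .
\end{equation}
Choose a primitive idempotent $\varepsilon$ of $A$ in $\M$, and put $D=\varepsilon A\varepsilon$ and $\O=\varepsilon\M\varepsilon$. Then $A\simeq M_m(D)$, the order $\O$ is maximal in the division algebra $D$, and $\M=\End_\O(\M\varepsilon)$. By (\ref{conductor}), $n\O^\#\subseteq\O$. Let $F$ be the center of $D$, let $d^2=[D:F]$ and let $\delta=[D:\Q]$, so that $m^2\delta\le n$. As $F/\Q$ is Galois and Galois conjugate characters have the same Frobenius--Schur indicator, $D_\R=D\otimes\R$ is a product of copies of one matrix algebra over $\R$, $\C$ or $\HH$. We fix such an identification and write $*$ for the conjugate transpose.

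From now on a \emph{lattice} is a right $\O$-lattice $L$ of rank $\dim_D(L\otimes\Q)\le m$, together with a positive definite Hermitian form $h$ on $L_\R$ with values in $D_\R$. As a module, $L$ is projective and locally free. It is a Euclidean lattice for $|x|^2=\Tr h(x,x)$. Sublattices are $\O$-submodules. They and the torsion-free quotients carry the induced forms, and direct sums are orthogonal. The lattice $\O$ carries the form $x^*y$. Since $\covol(\O)^2=[\O^\#:\O]$, we have $1\le\mu(\O)\le\sqrt n$.

On $\Hom_\O(L,P)_\R$ we use the operator norm $\|\varphi\|$ and the Euclidean norm $|\varphi|=\Tr(\varphi^*\varphi)^{1/2}$. They satisfy $\|\varphi\|\le|\varphi|\le\sqrt n\,\|\varphi\|$. All these spaces have dimension at most $n$. An isomorphism $\varphi$ has \emph{bounded distortion} if $\|\varphi\|$ and $\|\varphi^{-1}\|$ are bounded, and we write $L\sim P$ if there is such an isomorphism. We call $\varphi$ \emph{unimodular} if $\Nrd(\varphi^*\varphi)=1$ in $F\otimes\R$.

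The dual $L^\dagger$ is a left $\O$-module by $(\alpha f)(x)=f(x\alpha)$. For $0\ne f\in L^\dagger$ let $L_f=\{x\in L: f(x\O)=0\}$, a sublattice of corank one. The maps $\alpha\mapsto v\alpha$ and $\alpha\mapsto\alpha f$ have norm at most $|v|$ and $|f|$, and $\O f\subseteq(L/L_f)^\dagger$. So for $0\ne v\in L$,
\begin{equation}\label{rankone}
\mu(v\O)\le|v|\,\mu(\O),\qquad \mu(L/L_f)\ge\frac1{|f|\,\mu(\O)} .
\end{equation}
A non-zero left ideal $\af$ of $\O$ contains some $\alpha\neq0$ with $|\alpha|\le n[\O:\af]^{1/\delta}$, by Minkowski's Theorem. Multiplication by $\alpha$ embeds $(L\af)^\dagger$ in $L^\dagger$, whence
\begin{equation}\label{ideal}
\lambda((L\af)^\dagger)\ge\frac{\lambda(L^\dagger)}{n[\O:\af]^{1/\delta}} .
\end{equation}

For $K\ge1$ we say that $L$ is \emph{$K$-thick} if $\lambda(L)\ge1/K$ and $\lambda(L^\dagger)\ge1/K$. It is \emph{thick} if this holds with $K$ bounded. If $L$ is $K$-thick, then every non-zero sublattice $S$ and every non-zero torsion-free quotient $Q$ satisfy
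\begin{equation}\label{slopes}
\mu(S)\ge(\sqrt nK)^{-1},\qquad \mu(Q)\le\sqrt nK .
\end{equation}

\begin{lemma}\label{basic}
Let $L$ and $P$ be thick lattices.
\begin{enumerate}
\item $\lambda(\Hom_\O(L,P))^{-1}$ is bounded.
\item $\Hom_\O(L,P)$ has bounded covering radius, and it is spanned over $\Q$ by elements of bounded length.
\item If a lattice $M$ has $L$ as a sublattice with quotient $P$, then $M\sim L\oplus P$. In particular $M$ is thick.
\item A sublattice of $L$ of index at most $2^{\delta+1}$ is thick.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By transference, $L$ is spanned over $\Q$ by vectors of bounded length. A non-zero homomorphism maps one of them to a vector of length at least $\lambda(P)$.

(2) The pairing $\Tr(\psi\varphi)$ identifies the dual of $\Hom_\O(L,P)$ isometrically with a subgroup of $n^{-1}\Hom_\O(P,L)$, because $n\O^\#\subseteq\O$ and $L$, $P$ are projective. Apply (1) and transference.

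(3) An $\O$-linear section $P\to M$ differs from the orthogonal section by an element of $\Hom_\O(P,L)_\R$. By (2) we can choose the section so that this element is bounded.

(4) If $f$ lies in the dual of the sublattice, then $\af=\{\alpha\in\O:\alpha f\in L^\dagger\}$ has index at most $2^{\delta+1}$ and $f\in(L\af)^\dagger$. Apply (\ref{ideal}).
\end{proof}

We call $L$ \emph{balanced} if $\mu(L)=\mu(\O)\le\mu(S)$ for all non-zero sublattices $S$. An extension of balanced lattices is balanced, so $\O^k$ is balanced. The non-zero torsion-free quotients of a balanced lattice have $\mu\le\mu(\O)$. Thus (\ref{rankone}) shows that \emph{balanced lattices are $n$-thick}.

The lower convex hull of the points $(\operatorname{rank}S,\log\covol S)$, for $S$ a sublattice of $L$, is the canonical polygon of $L$. Each vertex comes from a unique sublattice, and these sublattices form the canonical flag $0=L_0\subset\dots\subset L_t=L$. The numbers $\mu(L_i/L_{i-1})$ increase with $i$, and no sublattice of $L_i/L_{i-1}$ has smaller $\mu$ than $L_i/L_{i-1}$ itself \cite{Stu,Gra}. (The proofs use only the inequality $\covol(S\cap S')\covol(S+S')\le\covol(S)\covol(S')$, so they apply to $\O$-sublattices.)

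Suppose $\mu(L)=\mu(\O)$. Let $r(h)$ be the form obtained from $h$ by multiplying lengths on the orthogonal complement of $(L_{i-1})_\R$ in $(L_i)_\R$ by
$$c_i=\mu(\O)/\mu(L_i/L_{i-1}).$$
Let $X(L)$ be the set of forms $h'$ for which the identity map $\iota:(L,h)\to(L,h')$ is unimodular. It is the symmetric space of the group of automorphisms of $L_\R$ of reduced norm one, so it is contractible. We use the invariant metric
$$\dist(h,h')=\log\max(\|\iota\|,\|\iota^{-1}\|).$$
The segment of forms $h((\iota^*\iota)^\tau\,\cdot\,,\cdot)$, $0\le\tau\le1$, joins $h$ to $h'$ and has length $\dist(h,h')$.

\begin{lemma}\label{retraction}
Let $(L,h)$ be $K$-thick with $\mu(L)=\mu(\O)$. Then $r(h)$ is a balanced form in $X(L)$ and $\dist(h,r(h))\le\log(nK)$. For all $h'\in X(L)$ sufficiently close to $h$,
$$\dist(r(h),r(h'))\le5n^5K^4\dist(h,h').$$
\end{lemma}
\begin{proof}
For $r(h)$ the quotients $L_i/L_{i-1}$ are balanced, and hence so is $L$. The form $r(h)$ lies in $X(L)$ because $\prod c_i^{\operatorname{rank}(L_i/L_{i-1})}=1$. By (\ref{slopes}), $(nK)^{-1}\le c_i\le nK$. This proves the first assertion.

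Only finitely many sublattices have covolume below a given number, and the canonical polygon depends continuously on the form. So if $h'$ is close to $h$, the members of the canonical flag of $h'$ lie on the polygon of $h$ and include those at its vertices. This flag can then be used to compute $r(h)$ as well as $r(h')$. If $q_i(x)$ is the squared distance from $x$ to the real span of its $i$-th member, the squared length of $x$ for $r(h)$ is $\sum c_i^2(q_{i-1}(x)-q_i(x))$.

Put $\eta=\dist(h,h')$. On passing to $h'$, each $c_i^2$ and each $q_i(x)$ changes by a factor between $e^{-2\eta}$ and $e^{2\eta}$. So the sum changes by at most $2m(nK)^2(e^{4\eta}-1)|x|^2$. The sum itself is at least $(nK)^{-2}|x|^2$, and the inequality follows for small $\eta$.
\end{proof}

Finally, $\Gamma(L)$ denotes the group of $\O$-automorphisms of $L$ that have reduced norm one and act trivially on $L/nL$. It acts on $X(L)$ by $\gamma h=h(\gamma^{-1}\cdot\,,\gamma^{-1}\cdot)$.

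\section{Splitting thick lattices}

In this section we show that, up to bounded distortion, a balanced lattice of rank at least five is the sum of a standard lattice $\O^k$ and a lattice of rank four. We first cut a thick lattice into pieces of prescribed ranks.

\begin{lemma}\label{cut}
If $L$ is thick of rank $\ell$ and $0<k<\ell$, then $L\sim S\oplus Q$ with $S$ and $Q$ thick and $S$ of rank $k$.
\end{lemma}
\begin{proof}
Let $L$ be $K$-thick and let $S$ have least covolume among the sublattices of rank $k$. Then $Q=L/S$ is torsion-free, and $\lambda(S),\lambda(Q^\dagger)\ge1/K$. Let $f\in S^\dagger$ and $v\in Q$ be shortest non-zero vectors. By (\ref{slopes}) and Minkowski's Theorem, $|f|,|v|\le nK$.

Put $\alpha=\mu(S/S_f)$ and $\beta=\mu(v\O)$. Let $W$ be the preimage of $v\O$ in $L/S_f$. It has rank two and $\mu(W)=\sqrt{\alpha\beta}$. So it contains some $w\ne0$ with $\mu(w\O)\le n\sqrt{\alpha\beta}$. The preimage of $w\O$ in $L$ has rank $k$, and the choice of $S$ gives $\alpha\le n\sqrt{\alpha\beta}$, that is, $\alpha\le n^2\beta$. By (\ref{rankone}), $|f||v|\ge n^{-3}$. Hence $|f|,|v|\ge(n^4K)^{-1}$. Thus $S$ and $Q$ are thick, and Lemma \ref{basic}(3) applies.
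\end{proof}

When there is enough room, one of the pieces can be prescribed.

\begin{proposition}\label{summand}
Let $L$ and $P$ be thick, of ranks $\ell$ and $k\ge1$, with $\ell\ge3k+2$. Then $L\sim P\oplus L'$ with $L'$ thick.
\end{proposition}
\begin{proof}
By Lemma \ref{cut} we may assume that $L=L_1\oplus L_2\oplus L_3$, where the $L_i$ are $K$-thick, $K$ is bounded, and the ranks are $k$, $k+2$ and at least $k$. Let $R$ be the covering radius of $\Hom_\O(L_1,P)$. Choose $\pi_1\in\Hom_\O(L_1,P)$ within distance $R$ of $R+1$ times a $D_\R$-linear isometry. Then $\|\pi_1\|\le2R+1$ and $\|\pi_1^{-1}\|\le1$. The module $T=P/\pi_1(L_1)$ is finite, and $|T|^{1/k\delta}$ is bounded by (\ref{slopes}). We will construct a surjection $L_2\oplus L_3\to T$ with thick kernel.

Choose $\xi\in\Hom_\O(L_2,T)$ uniformly at random. Let $t:T\to\Q/\Z$ be a character, and consider the left ideal $\af=\{\alpha\in\O:t(T\alpha)=0\}$. The homomorphism
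$$\Hom_\O(L_2,T)\to\Hom(L_2/L_2\af,\Q/\Z)=(L_2\af)^\dagger/L_2^\dagger,\qquad\xi\mapsto t\xi,$$
is onto. Indeed, for $\O$ in place of $L_2$ it is dual to the embedding $\O/\af\to\Hom(T,\Q/\Z)$ given by $t$, and $L_2$ is projective. So $t\xi$ is uniformly distributed in a group of order $[\O:\af]^{k+2}$.

The order of $\coker\xi$ is the number of $t$ with $t\xi=0$. At most $[P:P\af]=[\O:\af]^k$ characters give the same $\af$. Hence the expected value of $|\coker\xi|$ is at most
$$\sum_{\af}[\O:\af]^{-2}\le\prod_{j=0}^{d-1}\zeta_F(2d-j)\le\zeta(2)^\delta<2^\delta .$$
Here we use Hey's formula \cite[Chapter VII]{Deu}: the sum $\sum_\af[\O:\af]^{-s}$ over the non-zero left ideals is $\prod_{j=0}^{d-1}\zeta_F(ds-j)$ with finitely many Euler factors removed. Thus $|\coker\xi|\le2^{\delta+1}$ with probability greater than $1/2$.

By (\ref{ideal}) and a packing argument, $(L_2\af)^\dagger$ has at most $(3\eta nK)^{(k+2)\delta}[\O:\af]^{k+2}$ non-zero vectors of length at most $\eta$. Now $(\ker\xi)^\dagger$ is the union over all $t$ of the cosets $t\xi$. So the probability that $\lambda((\ker\xi)^\dagger)\le\eta$ is at most $|T|(3\eta nK)^{(k+2)\delta}$. This is less than $1/2$ for some $\eta$ with $\eta^{-1}$ bounded. We can therefore fix $\xi$ with $\ker\xi$ thick and $|\coker\xi|\le2^{\delta+1}$.

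Since $\coker\xi$ is a finite quotient of $P$ and $L_3$ is locally free of rank at least $k$, there is a surjection $L_3\to\coker\xi$. Its kernel $L_3'$ is thick by Lemma \ref{basic}(4). Lift the surjection to $\xi':L_3\to T$. Then $(\xi,\xi'):L_2\oplus L_3\to T$ is onto. Its kernel $M$ has the sublattice $\ker\xi$ with quotient $L_3'$, so $M$ is thick.

Lift $(\xi,\xi')$ to $\pi_2:L_2\oplus L_3\to P$. We may change $\pi_2$ by any element of $\pi_1\Hom_\O(L_2\oplus L_3,L_1)$, so by Lemma \ref{basic}(2) we may assume that $\pi_1^{-1}\pi_2$ is bounded. The map $\pi=(\pi_1,\pi_2):L\to P$ is onto and bounded, and over $\R$ it has the bounded right inverse $\pi_1^{-1}$. Hence $L/\ker\pi\sim P$. Moreover $\ker\pi$ is the graph of $-\pi_1^{-1}\pi_2$ over $M$, so $\ker\pi\sim M$. Lemma \ref{basic}(3) finishes the proof.
\end{proof}

To obtain units of $\Z G$ we must keep track of congruences and of reduced norms. A \emph{frame} of $L$ is an ordered basis of $L/nL$ over $\O/n\O$. We give $\O^k$ its standard frame, and direct sums the concatenated frame. For framed lattices, $L\approx L'$ means that there is a unimodular isomorphism of bounded distortion that respects the frames.

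\begin{corollary}\label{framed}
Let $L$ and $P$ be framed balanced lattices of ranks $\ell$ and $k\geq 1$, with $\ell\ge3k+2$. Then $L\approx P\oplus L'$ for a framed balanced lattice $L'$.
\end{corollary}
\begin{proof}
Let $\varphi:L\to P\oplus L'$ be given by Proposition \ref{summand}, and let bars denote reduction modulo $n$. Using the frames of $L$ and $P$, view $\bar\varphi$ as a matrix
$$\begin{pmatrix}\alpha&\beta\\ \gamma&\theta\end{pmatrix}:\bar P\oplus\bar\O^{\ell-k}\to\bar P\oplus\bar L' .$$
We multiply it on the left by five block unitriangular automorphisms of $\bar P\oplus\bar L'$. There are $y,z$ with $y\alpha+z\gamma=1$. The finite ring $\End(\bar P)$ has stable rank one, so $\alpha+wz\gamma$ is invertible for some $w$. Thus a first operation makes $\alpha$ invertible. A second makes $\gamma$ a split injection, which is possible as $\ell-k\ge k$. A third makes $\alpha=1$ and a fourth makes $\gamma=0$. Now $\theta$ is invertible, and a fifth makes $\beta=0$. By Lemma \ref{basic}(2) each operation lifts to an automorphism of $P\oplus L'$ of bounded distortion. So we may assume that $\varphi$ respects the frames, with $L'$ framed by $\theta$.

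Multiply the form on $L'$ by the central element $\Nrd(\varphi^*\varphi)^{-1/(\ell-k)d}$. This element and its inverse are bounded, because $\ell\le2(\ell-k)$. Now $\varphi$ is unimodular, so $\mu(L')=\mu(\O)$. Finally apply $r$ to the form on $L'$ and use Lemma \ref{retraction}.
\end{proof}

The exponent in Corollary \ref{framed} is absolute, since balanced lattices are $n$-thick. Iterating the corollary would give a distortion $n^{C\log m}$. The next proof avoids this by making all but a fixed number of the steps simultaneously.

\begin{theorem}\label{swindle}
Let $L$ be a framed balanced lattice of rank $m\ge5$. Then $L\approx\O^{m-4}\oplus L_*$ for a framed balanced lattice $L_*$ of rank four.
\end{theorem}
\begin{proof}
Put $L_0=L$. As long as $L_j$ has rank $\ell_j\ge5$, use Corollary \ref{framed} to write
$$L_j\approx\O^{k_j}\oplus L_{j+1},\qquad k_j=\lfloor(\ell_j-2)/3\rfloor ,$$
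with $L_{j+1}$ framed and balanced. Then $4\le\ell_{j+1}\le\frac67\ell_j$, so the process ends with some $L_J$ of rank four. If $J\le25$ we compose these isomorphisms.

Suppose $J>25$ and put $t=25$. Then $\ell_t+4\sum_{j>t}\ell_j\le25\ell_t\le m$. For $j>t$, Corollary \ref{framed} gives a framed lattice $Q_j$ with $\O^{4\ell_j}\approx L_j\oplus Q_j$. The norm of an orthogonal sum of maps is the largest of their norms. So, for some $s\ge0$,
\begin{align*}
L\approx\O^{m-\ell_t}\oplus L_t&\approx\O^s\oplus(L_J\oplus Q_J)\oplus\dots\oplus(L_{t+1}\oplus Q_{t+1})\oplus L_t\\
&=\O^s\oplus L_J\oplus(Q_J\oplus L_{J-1})\oplus\dots\oplus(Q_{t+1}\oplus L_t).
\end{align*}
For each $j>t$ we have
$$Q_j\oplus L_{j-1}\approx Q_j\oplus\O^{k_{j-1}}\oplus L_j\approx\O^{4\ell_j+k_{j-1}},$$
since a permutation of the frame of a standard lattice is induced by an isometry. Applying all these isomorphisms at once gives $L\approx\O^s\oplus L_J\oplus\O^{m-4-s}$. The number $s$ depends only on $m$. We can therefore move $L_J$ to the last position by permuting the frame of $L$ before we start.
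\end{proof}

\section{Lattices of rank at most four}

Lattices of small rank cannot be split in this way. For them we use the decay of matrix coefficients. We need a rate of decay proportional to the dimension of the algebra.

In this section $(L,h)$ is a balanced lattice of rank $\ell\le4$. Put $\B=\End_\O(L)$, $B=\B\otimes\Q\simeq M_\ell(D)$ and $\Gamma=\Gamma(L)$. Let $k=\ell d$ and $N=[B:\Q]\le n$. The elements of $B_\R$ of reduced norm one form a group $H\simeq\SL_q(\F)^s$, where $\F$ is $\R$, $\C$ or $\HH$. If $\beta=[\F:\R]$, then $N=s\beta q^2$. We choose the isomorphism so that the stabilizer $H_0$ of $h$ is the standard maximal compact subgroup. If $q=1$ then $X(L)$ is a point, so we assume $q\ge2$.

For $R>0$, let $a_R\in H$ have in each factor the diagonal matrix whose first $\lfloor q/2\rfloor$ entries are $e^R$, whose last $\lfloor q/2\rfloor$ entries are $e^{-R}$, and whose remaining entry, if any, is $1$.

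\begin{lemma}\label{decay}
If $f,f'\in L^2(\Gamma\backslash H)$ are right $H_0$-invariant and have mean zero, then
$$|\langle a_Rf,f'\rangle|\le C^Ne^{-RN/36}\,\|f\|_2\,\|f'\|_2 .$$
\end{lemma}
\begin{proof}
We first pass to $\GL_\ell(D)$. Every subgroup of finite index in the units of $F$ contains a congruence subgroup \cite{Che}. So there is a principal congruence subgroup of $\B^\times$, of level divisible by $n$, whose reduced norms are $k$-th powers of units congruent to $1$ modulo $n$. It is contained in $F^\times\Gamma$. Hence $f$ and $f'$ can be regarded as functions on an open $H$-invariant subset of
$$\GL_\ell(D)(F\otimes\R)^\times\backslash\GL_\ell(D\otimes_F\mathbb A_F),$$
and extended by zero. They are orthogonal to the one-dimensional automorphic representations. By Langlands' spectral decomposition \cite{MW2}, the complement of these is a direct integral of representations $\pi$ of two kinds:
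\begin{itemize}
\item[(i)] discrete automorphic representations of dimension greater than one;
\item[(ii)] constituents of representations unitarily induced from discrete automorphic representations of a proper Levi subgroup $\prod\GL_{\ell_i}(D)$.
\end{itemize}

Let $v$ be an infinite place. An irreducible admissible representation $\pi_v$ of $\GL_q(\F)$ is the Langlands quotient of a standard module induced from $\bigotimes\tau_i|\Nrd|_v^{x_i}$, with each $\tau_i$ unitary and square integrable modulo the center, and each $x_i$ real. Let $\ee(\pi_v)\in\R^k$ list the $x_i$ in decreasing order, each repeated as often as the reduced degree of its block. Write $\preceq$ for the dominance order. Let $\rho_k=(\frac{k-1}2,\frac{k-3}2,\dots,\frac{1-k}2)$, whose $j$-th partial sum is $S_k(j)=j(k-j)/2$. We claim that in both cases
\begin{equation}\label{gap}
\ee(\pi_v)\preceq\tfrac34\rho_k .
\end{equation}
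We use the following known results.
\begin{itemize}
\item[(a)] For every constituent of a standard module, $\ee$ is dominated by its value on the Langlands quotient \cite[IV.4.13]{BW}. Hence, for a constituent of an induced representation, $\ee$ is dominated by the union of the vectors of the inducing factors.
\item[(b)] There is an injective map $\pi\mapsto\Pi$ from the discrete spectrum of $\GL_\ell(D)$ to that of $\GL_k$ over $F$, matching the one-dimensional representations, such that $\pi_v=\pm\mathbf{LJ}(\Pi_v)$ for all $v$ \cite{BR}. Here $\mathbf{LJ}$ is the Jacquet--Langlands map of Grothendieck groups. It sends a standard module to zero or, up to sign, to a standard module with the same $\ee$. Expanding $\Pi_v$ in standard modules and using (a), we get $\ee(\pi_v)\preceq\ee(\Pi_v)$.
\item[(c)] For a discrete automorphic representation $\Pi$ of $\GL_k$, there are a factorization $k=k'k''$ and a unitary cuspidal representation $\sigma$ of $\GL_{k'}$ such that $\Pi$ is a quotient of the representation induced from the twists $\sigma|\det|^y$, with $y$ running through the entries of $\rho_{k''}$ \cite{MW1}. If $k'=1$, then $\Pi$ is one-dimensional.
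\item[(d)] The entries of $\ee(\sigma_v)$ have sum zero and absolute value at most $\theta$, where $\theta=1/2$ in general \cite{JS,Vog} and $\theta=1/4$ if $k'=2$ \cite{GJ}.
\end{itemize}

In case (i) we have $k'\ge2$. The $j$-th partial sum of $\ee(\pi_v)$ is at most $S_k(j)/k'+\theta\min(j,k-j)$, and the first term can be omitted if $k''=1$. The second term is at most $4\theta S_k(j)/k$. If $k''=1$, then $4\theta/k\le2/3$. If $k''\ge2$, then $1/k'+4\theta/k\le3/4$. This proves (\ref{gap}) in case (i). It also shows that every discrete automorphic representation has $\ee(\pi_v)\preceq\rho_k$.

In case (ii) it follows that $\ee(\pi_v)$ is dominated by the union of $\rho_{k_1}$ and $\rho_{k_2}$, where $k_1+k_2=k$ and $k_1,k_2\ge d\ge k/4$. Let $j=j_1+j_2$ with $0\le j_i\le k_i$. Then
$$S_k(j)-S_{k_1}(j_1)-S_{k_2}(j_2)=\frac{j_1(k_2-j_2)+j_2(k_1-j_1)}2\ge\frac{\min(k_1,k_2)}k\,S_k(j).$$
For the inequality, note that the numerator counts the edges leaving a set of $j$ vertices in the complete bipartite graph $K_{k_1,k_2}$, whose non-zero Laplace eigenvalues are at least $\min(k_1,k_2)$. This proves (\ref{gap}).

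Let $\rho$ be half the sum of the positive restricted roots of $H$, with multiplicities. Let $\phi_\nu$ be the spherical function with parameter $\nu$, normalized so that $\phi_\rho=1$. If $\pi$ has $H_0$-fixed vectors, then each $\pi_v$ is a unitary twist of a spherical representation. The real part of its parameter is $\ee(\pi_v)$, except that for $\F=\HH$ each entry occurs twice in $\ee(\pi_v)$. In these coordinates $\rho$ is $\rho_k$ if $\F\neq\HH$. If $\F=\HH$, it has the same partial sums as $\rho_k$ for even $j$. So (\ref{gap}) says that the real part of the parameter $\nu$ lies in the convex hull of the Weyl orbit of $\frac34\rho$. For real $\nu$, the value $\phi_\nu(a_R)$ is a convex and Weyl invariant function of $\nu$. Hence
$$|\phi_\nu(a_R)|\le\phi_{\operatorname{Re}\nu}(a_R)\le\phi_{3\rho/4}(a_R),$$
and $|\langle a_Rf,f'\rangle|\le\phi_{3\rho/4}(a_R)\|f\|_2\|f'\|_2$.

Write $\phi_\nu$ as an integral over the opposite unipotent subgroup \cite[Chapter IV, \S6]{Hel}. As $\rho$ is non-negative on the Iwasawa projection of that subgroup, we get
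$$\phi_{3\rho/4}(a_R)\le\mathbf c(\tfrac34\rho)\,e^{-\rho(\log a_R)/4},$$
where $\mathbf c$ is Harish-Chandra's function. By the Gindikin--Karpelevich formula, $\mathbf c(\frac34\rho)$ is the product over the positive roots of $I(3\beta i/8)/I(\beta i/2)$. Here $i$ is the height of the root and $I(x)=\int_0^1\tau^{x-1}(1-\tau)^{\beta/2-1}d\tau$. These ratios converge as $i\to\infty$, so they are at most $C$, and there are at most $N$ of them. Finally, $\rho(\log a_R)\ge s\beta\lfloor q/2\rfloor^2R\ge RN/9$.
\end{proof}

\begin{theorem}\label{small}
Let $(L,h)$ be balanced of rank at most four, and let $h'\in X(L)$ be balanced. Then $\dist(\gamma h,h')\le C\log n$ for some $\gamma\in\Gamma(L)$.
\end{theorem}
\begin{proof}
Let $\B^0=\{x\in\B:\Trd_{B/F}(x)=0\}$, a lattice in the Lie algebra of $H$. Take the invariant top form on the $\Q$-group $\SL_1(B)$ that has value $1$ on a $\Z$-basis of $\B^0$. It defines Haar measures at all places. The Tamagawa number of this group is $1$ \cite{Wei}. Hence $\vol(\Gamma\backslash H)\prod_p\vol(\Gamma_p)\le1$, where $\Gamma_p$ is the group of elements of reduced norm one in $1+n\B_p$.

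If $p\nmid n$, then $\B_p=\B_p^\#$, so $F$ is unramified at $p$ and $\B_p$ is a full matrix ring. These primes contribute at least $\prod_{i=2}^k\zeta_F(i)^{-1}\ge2^{-N}$ to the product. If $p\mid n$, then $\Gamma_p$ contains $\exp(2n\B^0_p)$, which has volume at least $|2n|_p^N$. Thus
$$V=\vol(\Gamma\backslash H)\le(4n)^N .$$

Let $\Omega=\{g\in H:\dist(gh,h)\le1\}$. The exponential map sends the ball $|Y|\le1/4$ injectively into $\Omega$, with Jacobian at least $2^{-N}$. By Lemma \ref{basic}(2), $\B^0$ is spanned over $\Q$ by elements $kx-\Trd_{B/F}(x)$ of bounded length. So its Euclidean covolume is at most $n^{CN}$, and
$$w=\vol(\Omega)\ge n^{-CN}.$$

Write $h'=g'h$ with $g'\in H$, and define right $H_0$-invariant functions on $\Gamma\backslash H$ by
$$f(x)=\sum_{\gamma\in\Gamma}1_\Omega(\gamma x),\qquad f'(x)=\sum_{\gamma\in\Gamma}1_\Omega(g'^{-1}\gamma x).$$
Both have integral $w$. The values of $f$ are at most the number of $\gamma\in\B$ with $\|\gamma\|\le e^2$. This number is at most $n^{CN}$, by Lemma \ref{basic}(1) and a packing argument. The same holds for $f'$, using the norm defined by $h'$. So $\|f\|_2^2$ and $\|f'\|_2^2$ are at most $n^{CN}w$, and Lemma \ref{decay} gives
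$$\langle a_Rf,f'\rangle\ge w^2/V-C^Ne^{-RN/36}n^{CN}w .$$
All exponents are proportional to $N$, so this is positive when $R$ is a large absolute multiple of $\log n$. Then there are $x\in H$ and $\gamma_1,\gamma_2\in\Gamma$ with $\gamma_1xa_R\in\Omega$ and $g'^{-1}\gamma_2x\in\Omega$. Since $\dist(a_Rh,h)=R$, we get $\dist(\gamma_2\gamma_1^{-1}h,h')\le R+2$.
\end{proof}

\section{A reduction theorem in arbitrary rank}

We now combine the two previous sections.

\begin{theorem}\label{reduction}
Let $(L,h)$ be a balanced lattice of rank $m$, and let $h'\in X(L)$ be balanced. Then $\dist(\gamma h,h')\le C\log n$ for some $\gamma\in\Gamma(L)$.
\end{theorem}
\begin{proof}
By Theorem \ref{small} we may assume $m\ge5$. Fix a frame of $L$. Theorem \ref{swindle} gives unimodular isomorphisms of bounded distortion
$$\varphi:(L,h)\to\O^{m-4}\oplus L_*,\qquad\varphi':(L,h')\to\O^{m-4}\oplus L_*'$$
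that respect the frames. Put $\psi=\varphi'\varphi^{-1}$. We claim that there is a module isomorphism $\eta:L_*\to L_*'$ that respects the frames and satisfies
\begin{equation}\label{det}
\Nrd\big((1\oplus\eta)^{-1}\psi\big)=1 .
\end{equation}

Since $\Nrd(\GL_m(D))=\Nrd(D^\times)$, there is a $D$-isomorphism $\eta_0:L_*\otimes\Q\to L_*'\otimes\Q$ satisfying (\ref{det}). For a prime $p$, choose an isomorphism $\eta_p$ of the $p$-adic completions that respects the frames. Then $(1\oplus\eta_p)^{-1}\psi$ is an automorphism of a free $\O_p$-module and is congruent to $1$ modulo $n$. Its reduced norm is that of a unit in $1+n\O_p$. This follows by Gaussian elimination if $p\mid n$, and from the fact that $\O_p$ is a full matrix ring otherwise. So we can adjust $\eta_p$ to satisfy (\ref{det}). For almost all $p$ we can take $\eta_p=\eta_0$.

Consider the finite adelic points $\theta$ of $\SL(L_*\otimes\Q)$ such that $\eta_0\theta$ is, at every prime, an isomorphism of the completed lattices respecting the frames. They form a non-empty open set. As $\SL_4(D_\R)$ is not compact, strong approximation \cite[Theorem 7.12]{PR} gives a rational point $\theta$ in this set. Then $\eta=\eta_0\theta$ proves the claim.

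By (\ref{det}), $\eta$ is unimodular. So the pullback of the form of $L_*'$ is a balanced form in $X(L_*)$. By Theorem \ref{small}, after composing $\eta$ with an element of $\Gamma(L_*)$ we may assume that $\eta$ has bounded distortion. Now $\gamma=\varphi'^{-1}(1\oplus\eta)\varphi$ fixes the frame of $L$ and has reduced norm one, so $\gamma\in\Gamma(L)$. It has bounded distortion as a map $(L,h)\to(L,h')$, which is the assertion.
\end{proof}

\section{Generators and relations for $\U(\Z G)$}\label{sec:pres}

We apply Theorem \ref{reduction} to $L=\M\varepsilon$. The involution $g\mapsto g^{-1}$ of $\R G$ is positive. So its restriction to $A_\R$ is the adjoint involution of a positive definite form $h_0$ on $L_\R$, which we scale so that $\mu(L)=\mu(\O)$. For this form the operator norm of $x\in A$ is $\max_\rho\|\rho(x)\|$.

The lattice $(L,h_0)$ is thick. To see this, let $0\ne v\in L$ and $0\ne f\in L^\dagger$, and write $f=\Tr\circ\tilde f$ with $\tilde f\in\Hom_\O(L,\O^\#)$. The map $x\mapsto nv\tilde f(x)$ is a non-zero element of $\M$ of norm at most $n|v||f|$. By (\ref{conductor}), $n$ times this element lies in $\Z G$, so $n^2|v||f|\ge1$. Since $\lambda(L),\lambda(L^\dagger)\le n$ by Minkowski's Theorem, $L$ is $n^3$-thick.

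The group $\M^\times$ acts isometrically on $X(L)$ by
$$uh=|\Nrd u|^{2/md}\,h(u^{-1}\cdot\,,u^{-1}\cdot),$$
where the ordinary absolute value is taken at each infinite place. The central factor has norm one down to $\R$, so it changes neither the covolumes of sublattices nor their orthogonal complements. Hence $r$ commutes with this action.

Let $X$ be the product of the spaces $X(L)$ over all simple components of $\Q G$, with the maximum metric. Let $o\in X$ be the point given by the forms $h_0$. Then $X$ is contractible, $\U(\Z G)$ acts on it isometrically, and $r:X\to X$ is continuous and equivariant. Rescaling each $\rho(u)$ so that its singular values have product one shows that
\begin{equation}\label{kappa}
\dist(o,uo)\le\log\kappa(u)\le2\dist(o,uo).
\end{equation}
By (\ref{conductor}), the product of the groups $\Gamma(L)$ is contained in $\SL_1(\Z G)$. So Lemma \ref{retraction} and Theorem \ref{reduction} provide $R_0=C\log n$ such that
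\begin{equation}\label{cover}
\dist(o,r(o))\le R_0\quad\text{and}\quad\dist\big(r(x),\SL_1(\Z G)\,o\big)<R_0\ \text{ for all }x\in X .
\end{equation}
We fix an absolute constant $a$ with $4R_0+2\le a\log n$.

\begin{theorem}\label{presentation}
There are absolute constants $a$ and $b$ with the following property. Let $G$ be a finite group of order $n\geq2$, and let $U$ be a group with $\SL_1(\Z G)\le U\le\U(\Z G)$. Then $U$ has a presentation with generating set
$$S=\{u\in U:\kappa(u)\le n^a\},$$
whose relations are the identities $s_1s_2\cdots s_j=1$ with $s_i\in S$ that hold in $\Z G$ and satisfy
$$j\le n^b\quad\text{and}\quad\kappa(s_1\cdots s_i)\le n^b\ \text{ for all }i\le j .$$
\end{theorem}
\begin{proof}
The set $S$ contains $1$ and is closed under inverses. Call $u\in U$ a \emph{label} of $x\in X$ if $\dist(r(x),uo)\le R_0$. By (\ref{cover}) every point has a label, and $u$ is a label of $uo$. By (\ref{kappa}) and the choice of $a$,
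\begin{equation}\label{labels}
u^{-1}u'\in S\quad\text{if $u,u'$ are labels of $x,x'$ and }\dist(r(x),r(x'))\le1 .
\end{equation}
Given $u\in U$, subdivide a path from $o$ to $uo$ finely and label the division points. This writes $u$ as a product of elements of $S$. So $S$ generates $U$.

Let $s\in S$. The segment from $o$ to $so$ has length at most $a\log n$, so its points are thick in every component. By Lemma \ref{retraction} its image under $r$ has bounded length. Divide the segment into a bounded number $j$ of pieces whose images under $r$ have diameter at most $1$. Choose labels $1=u_0,u_1,\dots,u_j=s$ of the division points. Then $t_i=u_{i-1}^{-1}u_i\in S$ and
\begin{equation}\label{long}
t_1t_2\cdots t_js^{-1}=1 .
\end{equation}
By Lemma \ref{retraction}, $\dist(o,u_io)\le C\log n$, so $\kappa(u_i)$ is bounded. Thus, for a suitable absolute $b$, the relations in the statement include (\ref{long}) for every $s\in S$, as well as all identities of length at most three. We show that these imply all the others.

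Let $s_1\cdots s_l=1$ be an identity with $s_i\in S$. The translates by $s_1\cdots s_{i-1}$ of the segments from $o$ to $s_io$ form a loop in $X$, with labelled division points. By the relations (\ref{long}), the word $s_1\cdots s_l$ equals the word formed by the successive quotients of these labels.

Extend the loop to a continuous map from a disc to $X$. Triangulate the disc so that the division points are vertices and the image of every triangle under this map followed by $r$ has diameter at most $1$. Label the new vertices. By (\ref{labels}) every oriented edge determines an element of $S$. The new vertices on one piece of the boundary change the boundary word only by relations of length three, again by (\ref{labels}). Every triangle also gives a relation of length three. Hence the boundary word is a consequence of the stated relations.
\end{proof}

\begin{corollary}\label{normone}
The group $\SL_1(\Z G)$ has a finite presentation in which the generators have coefficients at most $n^a$ in absolute value, the relators have length at most $n^b$, and all initial subwords of the relators have coefficients at most $n^b$ in absolute value.
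\end{corollary}
\begin{proof}
The coefficients of $u\in\SL_1(\Z G)$ are at most $\kappa(u)$ in absolute value.
\end{proof}

\begin{corollary}\label{modcenter}
Let $Z=\ZZ(\U(\Z G))$. The units with $\kappa(u)\le n^a$ form finitely many cosets $x_1Z,\dots,x_kZ$. The group $\U(\Z G)$ is obtained from $Z$ by adjoining generators $x_1,\dots,x_k$ that commute with $Z$, and imposing the relations $x_{i_1}\cdots x_{i_j}=z$ with $z\in Z$ and $j\le n^b$ that hold in $\Z G$.
\end{corollary}
\begin{proof}
The function $\kappa$ is submultiplicative and constant on cosets of $Z$. Only finitely many elements of $\SL_1(\Z G)$ have $\kappa$ below a given number, and $Z\,\SL_1(\Z G)$ has finite index in $\U(\Z G)$. This gives the first assertion. For the second, write each generator in Theorem \ref{presentation} as $x_iz$ with $z\in Z$.
\end{proof}

The same units suffice in all higher degrees.

\begin{corollary}\label{homology}
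Let $U$ and $S$ be as in Theorem \ref{presentation}, and let $M$ be a $\Z U$-module. For every $i$, each class in $H_i(U,M)$ is represented by a cycle of the bar complex that involves only symbols $[s_1|\cdots|s_i]$ with $s_1,\dots,s_i\in S$.
\end{corollary}
\begin{proof}
Let $E$ be a contractible space on which $U$ acts freely. Choose equivariantly, for each point $(y,x)$ of $E\times X$, a label of $x$. Consider the singular simplices of $E\times X$ whose image under $(y,x)\mapsto r(x)$ lies in an open ball of radius $1/2$. By the theorem on small simplices, they span a free resolution of $\Z$ over $\Z U$. Sending a simplex to the tuple of labels of its vertices is an equivariant chain map to the standard resolution, and it preserves the augmentation. It therefore induces an isomorphism on homology with coefficients in $M$. By (\ref{labels}) its image involves only the stated symbols.
\end{proof}

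\begin{remark}
Suppose that $G$ is abelian-by-supersolvable and that all its cyclic subgroups, except possibly those of order dividing $4$ or $6$, are subnormal. Then \cite[Theorem 4.2]{JORV} gives a basis of a free abelian subgroup $T$ of finite index in $\ZZ(\U(\Z G))$. Central units of reduced norm one are torsion, so $T\cap\SL_1(\Z G)=1$. That basis and Corollary \ref{normone} therefore give a finite presentation of the subgroup $T\times\SL_1(\Z G)$, which has finite index in $\U(\Z G)$.
\end{remark}

\section{Finite groups of units}

By the Jordan--Zassenhaus Theorem, $\U(\Z G)$ has finitely many conjugacy classes of finite subgroups. The reduction theorem locates a representative of each class.

\begin{theorem}\label{finite}
Let $G$ be a finite group of order $n\ge2$, and let $W$ be a finite subgroup of $\U(\Z G)$. There is $\gamma\in\SL_1(\Z G)$ such that all coefficients of all elements of $\gamma^{-1}W\gamma$ are at most $n^a$ in absolute value.
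\end{theorem}
\begin{proof}
In each component, add the forms $uh_0$ for $u\in W$, and rescale the sum by a central element so that it lies in $X(L)$. This gives a point $x\in X$ fixed by $W$, and then $r(x)$ is also fixed by $W$. By (\ref{cover}) there is $\gamma\in\SL_1(\Z G)$ with $\dist(r(x),\gamma o)\le R_0$. For $u\in W$ we get $\dist(o,\gamma^{-1}u\gamma o)\le2R_0$. So $\kappa(\gamma^{-1}u\gamma)\le n^a$ by (\ref{kappa}). As $\gamma^{-1}u\gamma$ is torsion, this bounds its coefficients.
\end{proof}

\begin{corollary}
Let $G$ be a finite group of order $n\geq2$. Then $\U(\Z G)$ has at most $(2n^a+1)^n$ conjugacy classes of torsion units. If $\Z G_1\simeq\Z G$ for a group $G_1$, then some isomorphism has a matrix, with respect to the bases $G_1$ and $G$, with entries at most $n^a$ in absolute value.
\end{corollary}
\begin{proof}
Apply Theorem \ref{finite} to cyclic groups of units and to the image of $G_1$.
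\end{proof}

\begin{remark}
Theorem \ref{finite} is false for every exponent smaller than $1/8$. This comes from the link between torsion units of dihedral groups and class numbers, which was studied by Bhandari and Luthar \cite{BL}. We include the argument.

Let $G$ be dihedral of order $n=2p$, with $p$ an odd prime. Let $\zeta$ be a primitive $p$-th root of unity, $R=\Z[\zeta]$ and $R^+=\Z[\zeta+\zeta^{-1}]$. The ring $\Z G$ is the pullback of $\Z C_2$ and the skew group ring $\Lambda=R*C_2$ over $\F_pC_2$. Here $\Lambda$ is the ring of $R^+$-endomorphisms of $R$ that preserve $(1-\zeta)R$. The map $\Lambda\to\F_pC_2\simeq\F_p\times\F_p$ is given by the action on $R/(1-\zeta)R$ and on $(1-\zeta)R/(1-\zeta)^2R$.

Let $\af$ be a non-zero ideal of $R$ whose norm to $R^+$ is principal. By Steinitz's Theorem there is an $R^+$-isomorphism $\af\to R$. As $\SL_2(R^+)$ maps onto $\SL_2(\F_p)$, we may assume that it takes $(1-\zeta)\af$ to $(1-\zeta)R$. It transports multiplication by $\zeta$ to a unit $u_\af\in\Lambda$ with trivial image in $\F_pC_2$. So $(1,u_\af)$ is a unit of order $p$ in $\Z G$. Conjugate units of this form come from isomorphic ideals.

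The number of conjugacy classes of torsion units is thus at least the relative class number $h_p^-$, and $\log h_p^-\sim\frac p4\log p$ \cite{AC}. If every class has a representative with coefficients at most $M$ in absolute value, then $(2M+1)^n\ge h_p^-$. Hence $M\ge n^{1/8-o(1)}$.
\end{remark}

\begin{thebibliography}{BCNS}

\bibitem[AC]{AC} N.~C. Ankeny and S. Chowla, \emph{The class number of the cyclotomic field}, Canad. J. Math. \textbf{3} (1951).

\bibitem[BR]{BR} A.~I. Badulescu and D. Renard, \emph{Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compos. Math. \textbf{146} (2010).

\bibitem[Ban]{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993).

\bibitem[BL]{BL} A.~K. Bhandari and I.~S. Luthar, \emph{Conjugacy classes of torsion units of the integral group ring of $D_p$}, Comm. Algebra \textbf{11} (1983).

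\bibitem[BHC]{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962).

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BCNS]{BCNS} O. Braun, R. Coulangeon, G. Nebe and S. Sch\"onnenbeck, \emph{Computing in arithmetic groups with Vorono\"{\i}'s algorithm}, J. Algebra \textbf{435} (2015).

\bibitem[BS]{BS} M. Burger and V. Schroeder, \emph{Volume, diameter and the first eigenvalue of locally symmetric spaces of rank one}, J. Differential Geom. \textbf{26} (1987).

\bibitem[Che]{Che} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951).

\bibitem[CS]{CS} T. Chinburg and M. Stover, \emph{Small generators for $S$-unit groups of division algebras}, New York J. Math. \textbf{20} (2014).

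\bibitem[CL]{CL} M. Chu and H. Li, \emph{Small generators of cocompact arithmetic Fuchsian groups}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem[CJLR]{CJLR} C. Corrales, E. Jespers, G. Leal and \'A. del R\'io, \emph{Presentations of the unit group of an order in a non-split quaternion algebra}, Adv. Math. \textbf{186} (2004).

\bibitem[Deu]{Deu} M. Deuring, \emph{Algebren}, 2nd ed., Springer, 1968.

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).

\bibitem[Gra]{Gra} D.~R. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984).

\bibitem[GS]{GS} F. Grunewald and D. Segal, \emph{Some general algorithms. I. Arithmetic groups}, Ann. of Math. \textbf{112} (1980).

\bibitem[Hel]{Hel} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

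\bibitem[JS]{JS} H. Jacquet and J.~A. Shalika, \emph{On Euler products and the classification of automorphic representations. I}, Amer. J. Math. \textbf{103} (1981).

\bibitem[JKR]{JKR} E. Jespers, A. Kiefer and \'A. del R\'io, \emph{Presentations of groups acting discontinuously on direct products of hyperbolic spaces}, Math. Comp. \textbf{85} (2016); arXiv:1504.07783.

\bibitem[JL]{JL} E. Jespers and G. Leal, \emph{Generators of large subgroups of the unit group of integral group rings}, Manuscripta Math. \textbf{78} (1993).

\bibitem[JORV]{JORV} E. Jespers, G. Olteanu, \'A. del R\'io and I. Van Gelder, \emph{Central units of integral group rings}, Proc. Amer. Math. Soc. \textbf{142} (2014); arXiv:1203.5232.

\bibitem[LM]{LM} H. Li and G.~A. Margulis, \emph{Effective estimates on integral quadratic forms: Masser's conjecture, generators of orthogonal groups, and bounds in reduction theory}, Geom. Funct. Anal. \textbf{26} (2016).

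\bibitem[Mac]{Mac} A.~M. Macbeath, \emph{Groups of homeomorphisms of a simply connected space}, Ann. of Math. \textbf{79} (1964).

\bibitem[MW1]{MW1} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[MW2]{MW2} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Rei]{Rei} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Seh]{Seh} S.~K. Sehgal, \emph{Units in integral group rings}, Longman, 1993.

\bibitem[Sey]{Sey} M. Seysen, \emph{Simultaneous reduction of a lattice basis and its reciprocal basis}, Combinatorica \textbf{13} (1993).

\bibitem[Sie]{Sie} C.~L. Siegel, \emph{Discontinuous groups}, Ann. of Math. \textbf{44} (1943).

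\bibitem[Stu]{Stu} U. Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer Formen}, Arch. Math. \textbf{27} (1976).

\bibitem[Vog]{Vog} D.~A. Vogan, \emph{The unitary dual of $\GL(n)$ over an archimedean field}, Invent. Math. \textbf{83} (1986).

\bibitem[Wei]{Wei} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
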